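\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\step}[2]{\smallskip\underline{\textsc{Step #1:} #2}.}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

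\begin{center}
{\Large\bf Uniform stability for the multidimensional matrix\\[0.2cm] inverse spectral problem with observation at one point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We study the Neumann Schr\"odinger operator with a Hermitian matrix potential in a box of arbitrary dimension $d\ge2$. The spectral data are the eigenvalues and the values of the normalized eigenfunctions at one corner. For almost every box, we prove that the map from potentials to spectral data is uniformly bi-Lipschitz, in explicit metrics, on bounded sets of $W_2^s$, $s>d/2$, with a fixed mean value. We deduce that finitely many noisy data determine the potential with a H\"older estimate in the uniform norm. The proof rests on a nonlinear Plancherel formula, which splits the distance between two sets of data into an orthogonal sum over one-dimensional matrix Sturm--Liouville problems.

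\section{Introduction}

Consider the boundary value problem
\begin{equation}\label{eqv}
-\Delta Y+Q(x)Y=\la Y\ \ \text{in}\ \ \Omega=(0,a_1)\times\dots\times(0,a_d),\qquad \partial_{\rm n}Y=0\ \ \text{on}\ \ \partial\Omega,
\end{equation}
where $Y$ takes values in $\mathbb C^m$, $m\ge1$, and $Q=Q^*$ is an $(m\times m)$ matrix function. Let $\la_1\le\la_2\le\dots$ be its eigenvalues, let $\{Y_u\}_{u\ge1}$ be orthonormal eigenfunctions, and put $v_u=Y_u(0)\in\mathbb C^m$. This paper is concerned with the stable recovery of $Q$ from $\{\la_u,v_u\}$ for $d\ge2$. Thus, the eigenfunctions are observed at a single point. For $m=1$, a function of $d$ variables has to be found from two sequences of numbers.

For $d=m=1$, this is the classical problem of Borg, Marchenko, Gelfand and Levitan (see \cite{Mar}). For $d=1$ and $m>1$, we refer to \cite{Yur,CK}. Uniform stability, that is, a Lipschitz estimate with one constant on a large set of data, was obtained in the scalar case by Savchuk and Shkalikov \cite{SS} and by Hryniv \cite{Hry}. Bondarenko \cite{Bon} proved it for the matrix problem with exactly the data $\{\la_u,v_u\}$, and her paper is our starting point. More recent results cover star-shaped graphs \cite{CB,Kuz} and higher-order ordinary differential operators \cite{Bon26}. All these problems are one-dimensional.

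If $x_1$ is singled out, then \eqref{eqv} becomes a matrix Sturm--Liouville problem of infinite size, whose norming vectors are the traces of $Y_u$ on the face $x_1=0$. The multidimensional theory usually works with traces of this kind. Uniqueness from the traces on the whole boundary is due to Nachman, Sylvester and Uhlmann \cite{NSU}, Novikov \cite{Nov}, and Belishev \cite{Bel}. Isozaki \cite{Iso} showed that finitely many data can be omitted. H\"older estimates were proved by Alessandrini and Sylvester \cite{AS} and, for asymptotic data, by Choulli and Stefanov \cite{CS}; see \cite{CT,MM} for recent developments. Traces on an open part of the boundary also determine the potential (see \cite{KMO} and references therein), and an estimate of logarithmic type for partial data is given in \cite{BCY}. We know of no published stability estimate in which the observation set is a point.

The closest earlier work is that of Eskin, Ralston and Trubowitz \cite{ERT} on periodic potentials, and its continuation to rectangles by Eskin and Ralston \cite{ER}. They decompose a potential into one-dimensional \emph{directional potentials} and show, under regularity and non-degeneracy assumptions, that the spectrum determines spectral invariants of these components. This gives rigidity theorems for special classes of analytic potentials. We borrow from these papers the reflection of the box and the directional decomposition.

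Our main result (Theorem~\ref{thm:main}) says that, for almost every box in every dimension, Lipschitz stability survives the passage from a face to a point. The estimate is two-sided, so it identifies the norm of the potential that is seen by our distance between the data. No smallness, analyticity, genericity or knowledge near the boundary is required of the potentials. The convergence that defines the distance has a power rate, and this yields H\"older stability for finite noisy data (Theorem~\ref{thm:fin}). Both theorems are new already for $m=1$.

The proof has three parts. First, we obtain two-sided estimates for the directional problems, uniformly in the direction. Their last step is a compactness argument, in the spirit of \cite{SS,Bon}. Second, we show that theta sums over different lattice hyperplanes are asymptotically orthogonal for almost every box. Averaging over the shape follows the work of Sarnak \cite{Sar} and VanderKam \cite{Van} on pair correlations, and the use of the Mellin transform is suggested by \cite{BBRR}. Third, we show that the leading part of the difference of the data is a combination of these theta sums, whose coefficients are the data of the directional problems.

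The paper is organized as follows. Section~\ref{sec:prelim} contains notations and the problem statement, and Section~\ref{sec:main} presents the main results. The three parts of the proof occupy Sections~\ref{sec:1d}, \ref{sec:theta} and~\ref{sec:exp}. They are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We use the following \textbf{notations}:
\begin{itemize}
\item $I_m$ is the unit matrix. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm. The latter is used inside $L_2$- and $l_2$-norms.
\item $\jb{y}=1+|y|$. For $n\in\ZZ^d$, we put $n^2=(n_1^2,\dots,n_d^2)$ and $w(n)=\jb{n_1}\cdots\jb{n_d}$.
\item $\al_l=(\pi/a_l)^2$ and $\be_l=a_l^2$, $l=1,\dots,d$.
\item $\Xi$ is the set of primitive vectors of $\ZZ^d$ with non-negative coordinates, and $\#\xi$ is the number of non-zero coordinates of $\xi$. Vectors with $\#\xi\ge2$ are called \emph{oblique}. The other elements of $\Xi$ are the unit vectors $e_l$.
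\item $\cI\subset(0,\infty)$ is a fixed compact interval of positive length.
\item $\eps$ runs over the numbers $2^{-j}$, $j\ge1$, and $N=\eps^{-1/2}$.
\item Objects related to a second potential $\tilde Q$ are marked by a tilde.
\item $C$ and $c$ are positive constants, which may depend on $d$, $m$, $a$, $\cI$, on the parameters $\de$, $R$ below, and on fixed compact sets and cut-off functions. The letter $b$ denotes positive exponents that depend only on $d$. The relation $u\asymp v$ means $cv\le u\le Cv$.
\end{itemize}

Introduce the cosine coefficients
$$
Q_n=\frac1{|\Omega|}\int_\Omega Q(x)\prod_{l=1}^d\cos\frac{\pi n_lx_l}{a_l}\,dx,\qquad n\in\ZZ^d .
$$
Fix $\de\in(0,\frac12]$. For $R>0$, denote by $\cP_R$ the set of Hermitian potentials such that
$$
\sum_{n\in\ZZ^d}w(n)^{1+2\de}\|Q_n\|^2\le R^2 .
$$
The corresponding sequences $\{Q_n\}$ form a compact subset of $l_1$. In particular, the potentials are continuous.

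\begin{example}\label{ex:sob}
One integration by parts in each variable produces no boundary terms and gives $\sum w(n)^2\|Q_n\|^2\le C\|Q\|^2_{W_2^d}$. By interpolation with $L_2$, the Hermitian elements of any ball of $W_2^s(\Omega)$, $d/2<s\le d$, lie in some $\cP_R$ with $\de=s/d-1/2$.
\end{example}

\begin{ip}\label{ip}
Given the spectral data $\{\la_u,v_u\}_{u\ge1}$, find $Q$.
\end{ip}

We collect the data into the matrix function
$$
\Phi(\tau)=|\Omega|\sum_{u\ge1}v_uv_u^*e^{-\la_u\tau},\qquad \mathrm{Re}\,\tau>0,
$$
which does not depend on the choice of eigenfunctions. Up to the factor $|\Omega|$, its boundary value $\Phi(it)$ is the solution of the time-dependent Schr\"odinger equation emitted and recorded at the corner. Put
$$
Z_\eps(Q,\tilde Q)=\eps^{(d-1)/4}\Bigl(\int_{\cI}\bigl|(\Phi-\tilde\Phi)\bigl((i+\eps)t\bigr)\bigr|^2dt\Bigr)^{1/2}.
$$

Let us define the directional problems. For $\xi\in\Xi$ and $\theta\in\mathbb R$, put $A_\xi=\al\cdot\xi^2$ and consider the operator
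\begin{equation}\label{Hth}
(H_\theta g)_p=A_\xi p^2g_p+\sum_{p'}Q_{(p-p')\xi}\,g_{p'}\quad\text{in}\ \ l_2(\ZZ+\theta;\mathbb C^m).
\end{equation}
It is the Fourier representation of a matrix Sturm--Liouville operator on $(0,2\pi)$ with quasi-periodic conditions. Let $U_\xi(\tau,\theta)$ be the sum of all the $(m\times m)$ entries of $e^{-\tau H_\theta}$. It is $2\pi$ times the heat kernel of this operator at the origin. Denote by $\hat U_\xi(t,\theta)$ the distributional boundary value of $U_\xi-\tilde U_\xi$ at $\tau=it$, $t>0$. For $Q_0=\tilde Q_0$, define $D(Q,\tilde Q)\ge0$ by
\begin{equation}\label{defD}
D^2=\frac{|\Omega|}{\pi}\int_{\cI}\Bigl(\frac2{\pi t}\Bigr)^{\frac{d-1}2}\Bigl(\sum_{l=1}^d\al_l^{1/2}|\hat U_{e_l}(t,0)|^2+\sum_{\xi\ \rm oblique}2^{\#\xi}A_\xi^{1/2}\int_0^1|\hat U_\xi(t,\theta)|^2d\theta\Bigr)dt .
\end{equation}
We prove in Section~\ref{sec:1d} that $D$ is finite. Clearly, it satisfies the triangle inequality.

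Finally, for a matrix function $f$ on $\Omega$ with zero mean value, put
$$
\|f\|_*^2=\sum_{\#n\ge2}\frac{|f_n|^2}{|n|}+\sum_{l=1}^d\sum_{\nu\ge1}\Bigl(|f_{2\nu e_l}|^2+\frac{|f_{\nu e_l}|^2}{\nu^2}\Bigr).
$$
Off the coordinate axes, this is the $W_2^{-1/2}$-norm. In general, $c\|f\|_{(W_2^1(\Omega))'}\le\|f\|_*\le C\|f\|_{L_2(\Omega)}$.

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d\ge2$. There is a set $\mathcal A\subset(0,\infty)^d$ of full Lebesgue measure, depending only on $d$ and $\cI$, such that the following holds for all $a\in\mathcal A$, all $m,\de,R$, and all $Q,\tilde Q\in\cP_R$.

{\rm(i)} If $Q_0=\tilde Q_0$, then the limit $Z=\lim_{\eps\to0}Z_\eps(Q,\tilde Q)$ exists, and
\begin{equation}\label{uni}
c\,\|Q-\tilde Q\|_*\le Z\le C\,\|Q-\tilde Q\|_* .
\end{equation}
Moreover, $Z=D(Q,\tilde Q)$ and $|Z_\eps-Z|\le C\eps^\eta$, where $\eta=\eta(d,\de)>0$.

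{\rm(ii)} For arbitrary mean values, $\|Q_0-\tilde Q_0\|\le C\eps^{1/4}\bigl(1+Z_\eps(Q,\tilde Q)\bigr)$.
\end{thm}

The identity $Z=D$ is the nonlinear Plancherel formula mentioned above. If two sets of data differ in finitely many terms, then $\Phi-\tilde\Phi$ stays bounded and $Z_\eps\to0$. Hence we get the following corollary.

\begin{cor}
For $a\in\mathcal A$, the data $\{\la_u,v_u\}_{u\ge u_0}$, with any $u_0$, uniquely specify a Hermitian potential in $W_2^s(\Omega)$, $s>d/2$.
\end{cor}

The power rate in Theorem~\ref{thm:main} also allows us to use only the beginning of the spectrum.

\begin{thm}\label{thm:fin}
Let $a\in\mathcal A$ and $Q,\tilde Q\in\cP_R$. Suppose that, for some choice of the eigenfunctions,
$$
|\la_u-\tilde\la_u|+\|v_u-\tilde v_u\|\le\zeta,\qquad u=1,\dots,p .
$$
Then $\max_{x\in\overline\Omega}\|Q(x)-\tilde Q(x)\|\le C(\zeta+p^{-1})^{\varkappa}$, where $\varkappa=\varkappa(d,\de)>0$.
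\end{thm}

\begin{remark}
Some boxes must be excluded: if $a_1=a_2$, then the exchange of $x_1$ and $x_2$ preserves the spectral data. The vectors $v_u$ are needed, since the reflection $x_1\mapsto a_1-x_1$ preserves the eigenvalues. We do not give an arithmetic description of $\mathcal A$. Note also that our a priori bound is imposed on the potentials, whereas in \cite{SS,Bon} it is expressed through the spectral data.
\end{remark}

\section{Bounds for the directional problems}\label{sec:1d}

In this section, we prove the following proposition. It holds for every box.

\begin{prop}\label{prop:D}
If $Q,\tilde Q\in\cP_R$ and $Q_0=\tilde Q_0$, then $D(Q,\tilde Q)\asymp\|Q-\tilde Q\|_*$.
\end{prop}

Fix $\xi\in\Xi$ and write $A=A_\xi$, $P_\nu=Q_{\nu\xi}=P_{-\nu}$. With constants independent of $\xi$, we have
$$
A\asymp|\xi|^2,\qquad\sum_\nu\|P_\nu\|\le C,\qquad\|P_\nu\|\le C(A\nu^2)^{-1/4}.
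$$
Put $T_p=(Ap^2+Q_0-z)^{-1}$. Choose $\sigma=\sigma(R,\de)$ so large that $\|T_p\|\le C\jb{Ap^2-z}^{-1}$ and $\|T_p\|\sum_\nu\|P_\nu\|\le\frac12$ in the region $\Sigma=\{\mathrm{Im}\,z\ge\sigma\}\cup\{\mathrm{Re}\,z\le-\sigma\}$. By the Neumann series, the row sums $g_p$ of $(H_\theta-z)^{-1}$ satisfy
\begin{equation}\label{gp}
g_p=T_p\Bigl(I_m-\sum_{p'\ne p}P_{p-p'}g_{p'}\Bigr),\qquad\|g_p\|\le2\|T_p\|,\qquad z\in\Sigma .
\end{equation}
The matrices $\tilde g_p^\sharp(z)=\tilde g_p(\bar z)^*$ satisfy the same relations with $\tilde P$ and with the reverse order of factors.

For any matrix sequence $f=\{f_\nu\}_{\nu\in\ZZ}$ with $f_{-\nu}=f_\nu$ and $f_0=0$, put
$$
F(z,\theta)=\sum_{p,p'\in\ZZ+\theta}\tilde g_p^\sharp f_{p-p'}g_{p'},\qquad Lf(t,\theta)=\frac1{2\pi i}\int_{\mathrm{Im}\,z=\sigma}e^{-izt}F(z,\theta)\,dz .
$$
For $f=\tilde P-P$, the resolvent identity shows that $F$ is the difference of the Stieltjes transforms of the two spectral measures whose Laplace transforms are $U_\xi$ and $\tilde U_\xi$. Hence, in this case, $Lf=\hat U_\xi$ for $t>0$. Introduce the norms
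\begin{gather*}
|f|_s^2=\sum_{\nu\ge1}\nu^{2s}|f_\nu|^2,\qquad |f|_\bullet^2=|f|_{-1}^2+\sum_{n\ge1}|f_{2n}|^2,\\
\|Lf\|_\circ^2=A\int_0^1\!\!\int_{\cI}|Lf(t,\theta)|^2dt\,d\theta,\qquad\|Lf\|_\bullet^2=\int_{\cI}|Lf(t,0)|^2dt .
\end{gather*}
Proposition~\ref{prop:D} follows from the next lemma by summation over $\xi$.

\begin{lem}\label{lem:1d}
Uniformly in $\xi\in\Xi$ and in $Q,\tilde Q\in\cP_R$ with $Q_0=\tilde Q_0$, we have $\|Lf\|_\circ\asymp|f|_{-1/2}$. For $\xi=e_l$, we also have $\|Lf\|_\bullet\asymp|f|_\bullet$.
\end{lem}

\begin{proof}
\underline{\textsc{Step 1:} Pointwise bounds}. Put
$$
S(\rho)=\sum_{\nu\ge1}\frac{\|f_\nu\|}{\nu\jb{\nu-2\rho}},\qquad\rho\ge0 .
$$
Then $S(\rho)\asymp S(\rho')$ for $|\rho-\rho'|\le1$. Young's inequality gives
\begin{equation}\label{young}
\|\{S(j/2)\}_{j\ge0}\|_{l_2}\le C|f|_{-3/4},\qquad\|\{S(j/2)\}_{j\ge0}\|_{l_4}\le C|f|_{-1}.
\end{equation}
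Since $\|T_p\|\le C\jb z\jb p^{-2}$, the function $F$ is holomorphic in $\Sigma$ and
\begin{equation}\label{crude}
\|F(z,\theta)\|\le C\jb z^2S(0).
\end{equation}

From now on, $z=E+i\sigma$. Let $E<0$. One of $|p|,|p'|$ is at least $|p-p'|/2$, so
$$
\|F\|\le C\sum_{\nu\ge1}\frac{\|f_\nu\|}{|E|+A\nu^2}\sum_p\|T_p\|\le\frac{C|f|_{-1}}{A\jb{E/A}^{1/4}}\Bigl(\frac1{\jb E}+\frac1{A\jb{E/A}^{1/2}}\Bigr).
$$
Therefore,
\begin{equation}\label{neg}
\int_{-\infty}^0|F|^2dE\le CA^{-2}|f|_{-1}^2 .
\end{equation}

Let $E=A\rho^2$, $\rho\ge0$. The points $p_\pm\in\ZZ+\theta$ nearest to $\pm\rho$ will be called \emph{resonant}. For the other points, $\|T_p\|\le C/(A\Delta_p)$, where $\Delta_p=\jb{p-\rho}\jb{p+\rho}$. For any $p,p'$ and $\nu=p-p'$,
\begin{equation}\label{DD}
\jb\nu\jb{|\nu|-2\rho}\le C\max\{\Delta_p,\Delta_{p'}\}.
\end{equation}
Indeed, let $h$ be the larger of $\jb{|p|-\rho}$ and $\jb{|p'|-\rho}$. Then the maximum in \eqref{DD} is comparable with $h(h+\rho)$, while $|\nu|$ is within $2h$ of $0$ or of $2\rho$. Note also that $\Delta_{p_\pm}\le C\Delta_p$ for all $p$, and $\sum_p\Delta_p^{-1}\le C\jb\rho^{-1}\ln(2+\rho)$.

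Write $F=F_1+F_2+F_3$, where the three parts contain the terms with two, one, and no resonant indices, respectively. By \eqref{DD},
\begin{equation}\label{F23}
\|F_2\|\le\frac CAS(\rho)\bigl(\|T_{p_+}\|+\|T_{p_-}\|\bigr),\qquad\|F_3\|\le\frac C{A^2}S(\rho)\frac{\ln(2+\rho)}{\jb\rho}.
\end{equation}

\step2{The upper bound for $\|Lf\|_\circ$} Integrating \eqref{F23} over unit intervals of $\rho$ and using \eqref{young}, we get $\int_0^\infty|F_2+F_3|^2dE\le CA^{-2}|f|^2_{-3/4}$. Next,
$$
A\int_0^1\!\!\int_0^\infty|F_1|^2dE\,d\theta\le CA\sum_{\nu\ge1}|f_\nu|^2\int_{\mathbb R}\frac{dp}{\jb{A\nu(2p-\nu)}^2}\le C|f|^2_{-1/2}.
$$
Together with \eqref{neg} and Plancherel's theorem, this gives $\|Lf\|_\circ\le C|f|_{-1/2}$.

\step3{The lower bound for $\|Lf\|_\circ$ up to a compact term} Fix a non-zero $\chi\in C_0^\infty(\cI)$ and put $E_\nu=A\nu^2/4$. For $\Psi\in L_2(\mathbb R)$, let $\check\Psi(t)=\int e^{-iEt}\Psi(E)\,dE$. Denote by $[\Psi]_\nu$ the norm of $\int e^{iEt}\chi\check\Psi\,dt$ in $L_2(E_\nu-1,E_\nu+1)$. These intervals have bounded overlap, and multiplication by $\chi$ corresponds to convolution with a Schwartz function. Hence
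\begin{equation}\label{loc}
\sum_{\nu\ge1}[F(\cdot,\theta)]_\nu^2\le C\int_{\cI}|Lf(t,\theta)|^2dt,\qquad[\Psi]_\nu\le C\sup_E\frac{\|\Psi(E)\|}{\jb{E-E_\nu}^6}.
\end{equation}
Put $T=(E_\nu+Q_0-z)^{-1}$. For constant matrices $X$ and $Y$,
\begin{equation}\label{model}
[TXT+TY+YT]_\nu\ge c(\|X\|+\|Y\|).
\end{equation}
Indeed, suppose that the left-hand side vanishes. By analyticity, $\chi\check\Psi=0$ for $\Psi=TXT+TY+YT$. But $\check\Psi$ is zero for $t<0$ and is an exponential polynomial for $t>0$. So $\Psi=0$, and letting $E\to\infty$ gives $Y=0$, $X=0$. The left-hand side of \eqref{model} does not depend on $E_\nu$, and $Q_0$ varies in a compact set, so the constant is uniform.

Let $\theta=\nu/2+y$, where $|y|\le c_0/(A\nu)$ and $c_0$ is small. For $|\rho-\nu/2|\le1/8$, we have $p_\pm=\pm\nu/2+y$ and $|Ap_\pm^2-E_\nu|\le2c_0$. By \eqref{gp}, both $g_{p_\pm}$ and $\tilde g^\sharp_{p_\pm}$ equal $T+O(c_0+(A\nu^2)^{-1/4})$. Thus
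$$
\|F-2Tf_\nu T\|\le C\bigl(c_0+(A\nu^2)^{-1/4}\bigr)\|f_\nu\|+CA^{-1}S(\nu/2).
$$
For all other $E$, we have $|E-E_\nu|\ge cA\nu$, and \eqref{crude} bounds the same difference by $C(A\nu)^{-2}\jb{E-E_\nu}^6S(0)$. Apply \eqref{loc} and \eqref{model}, and fix $c_0$ so small that its term is absorbed:
$$
\|f_\nu\|\le C\Bigl([F(\cdot,\theta)]_\nu+(A\nu^2)^{-1/4}\|f_\nu\|+A^{-1}S(\nu/2)+(A\nu)^{-2}S(0)\Bigr).
$$
Square this, integrate with respect to $A\,dy$ (the total mass is $2c_0/\nu$), and sum over $\nu$. We obtain
\begin{equation}\label{low1}
|f|_{-1/2}\le C\|Lf\|_\circ+CA^{-1/4}|f|_{-3/4}.
\end{equation}
This proves the lower bound for all but finitely many $\xi$.

\step4{The case $\xi=e_l$, $\theta=0$} Here $A$ is fixed and $g_{-p}=g_p$. Let $|\rho-n|<1/2$, $n\ge1$, and $T=T_{\pm n}$. Note that $\|T^{-1}\|\asymp\|T\|^{-1}\le Cn$. Relation \eqref{gp} gives $g_n=T(I_m+O(n^{-1/2}))$ and, for $p\ne\pm n$,
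$$
g_p=\frac1{A(p^2-n^2)}\Bigl(I_m-(P_{p-n}+P_{p+n})T+O\bigl(n^{-1/2}+(n\|T\|)^{-1}\bigr)\Bigr).
$$
Analogous formulas hold for $\tilde g_p^\sharp$. Substitute them into $F_1$ and $F_2$, and use \eqref{F23} for $F_3$:
\begin{equation}\label{axis}
F=TX_nT+TY_n+Y_nT+O\Bigl(\bigl(n^{-1/2}\|T\|+n^{-1}\ln(2+n)\bigr)\bigl(\|f_{2n}\|+S(n)\bigr)\Bigr),
\end{equation}
where
$$
Y_n=\frac2A\sum_{\nu\ne0,2n}\frac{f_\nu}{\nu(\nu-2n)},\qquad X_n=2f_{2n}-\frac2A\sum_{\nu\ne0,2n}\frac{f_\nu(P_\nu+P_{2n-\nu})+(\tilde P_\nu+\tilde P_{2n-\nu})f_\nu}{\nu(\nu-2n)} .
$$
By Young's inequality, $\|\{X_n-2f_{2n}\}\|_{l_2}\le C|f|_{-1}$. On the range of $E$ under consideration, the remainder in \eqref{axis} is bounded, both uniformly and in $L_2$, by $Cr_n$, where
$$
r_n=n^{-1/2}\ln(2+n)\bigl(\|f_{2n}\|+S(n)\bigr).
$$
By \eqref{young}, $\sum_{n\ge n_0}r_n^2\le Cn_0^{-1/4}|f|_\bullet^2$. Hence the seminorm $\mathfrak p(f)=S(0)+\|\{r_n\}\|_{l_2}$ is compact with respect to $|f|_\bullet$.

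Define $Y_n=Y_{-n}$ for all $n\in\ZZ$ by the same formula. This sequence is the discrete Hilbert transform of $\{f_\nu/\nu\}$. Its part corresponding to even $\nu$ is bounded in $l_2$. Its part corresponding to odd $\nu$ is a multiple of the unitary matrix $\{\pi^{-1}(j+\frac12-n)^{-1}\}$. Since $\|Y_0\|\le CS(0)$, we get
$$
\|\{Y_n\}\|_{l_2}\le C|f|_{-1},\qquad|f|_{-1}\le C\|\{Y_n\}_{n\ge1}\|_{l_2}+C\mathfrak p(f).
$$
Now \eqref{crude}, \eqref{neg} and \eqref{axis} give $\int|F|^2dE\le C|f|_\bullet^2$, which is the upper bound. As in Step~3, relations \eqref{crude}, \eqref{loc} and \eqref{model} imply
$$
\|X_n\|+\|Y_n\|\le C\bigl([F(\cdot,0)]_{2n}+r_n+n^{-2}S(0)\bigr).
$$
Consequently,
\begin{equation}\label{low2}
|f|_\bullet\le C\|Lf\|_\bullet+C\mathfrak p(f).
\end{equation}

\step5{Removing the compact terms} Fix $\xi$ and suppose that one of the lower bounds fails. Then there are potentials $Q^{(j)},\tilde Q^{(j)}$ and sequences $f^{(j)}$ of norm one such that the norm of $L^{(j)}f^{(j)}$ tends to zero. We may assume that the coefficients of the potentials converge in $l_1$ and that $f^{(j)}\to f$ weakly. By \eqref{low1} or \eqref{low2}, $f\ne0$. The functions $F^{(j)}$ converge to $F$ pointwise and, being bounded in $L_2$, also weakly. So $Lf(\cdot,\theta)=0$ on $\cI$, either for almost all $\theta$ or for $\theta=0$. Let us show that this forces $f=0$.

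By \eqref{crude}, the line of integration can be moved upwards, so $Lf=0$ for $t<0$. For $t>0$, split the line at $-\sigma+i\sigma$. The integral over the right half-line is an $L_{2,\rm loc}$ boundary value of a function holomorphic for $\mathrm{Im}\,t<0$. The left half-line can be rotated inside $\Sigma$ to the downward direction, so its contribution is holomorphic for $\mathrm{Re}\,t>0$. Thus $Lf$ is the boundary value of a function holomorphic in a quadrant, and it vanishes on $\cI$. Hence $Lf=0$ and $F(\cdot,\theta)\equiv0$. By continuity in $\theta$, we have $F(\cdot,0)\equiv0$ in both cases.

For $\theta=0$, the function $g(x)=\sum g_pe^{ipx}$ is even and solves $-Ag''+Pg=zg$ on $(0,2\pi)$, where $P(x)=\sum P_\nu e^{i\nu x}$. Moreover, $g'(\pi)=0$ and $g'(+0)=-\pi A^{-1}I_m$. So $g(\pi)$ is invertible and $g(\pi-x)=\psi(x)g(\pi)$, where $\psi$ is the solution with the potential $P(\pi-x)$ and with $\psi(0)=I_m$, $\psi'(0)=0$. Write $\sum f_\nu e^{i\nu x}=u'(x)$ with an odd periodic $u\in L_2$, and put $u_1(x)=u(\pi-x)$. Then $F\equiv0$ means that
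\begin{equation}\label{prod}
\int_0^\pi\bigl((\tilde\psi^\sharp)'u_1\psi+\tilde\psi^\sharp u_1\psi'\bigr)dx=0,\qquad z=A\rho^2\in\mathbb C .
\end{equation}
We finish by the classical argument on products of solutions. Since $P$ is continuous, $\psi(x)=I_m\cos\rho x+\int_0^x\mathcal K(x,y)\cos\rho y\,dy$ with $\mathcal K\in C^1$ (see \cite[Chapter~1]{Mar}; the construction is the same for matrices). Substitute this and the analogous formula for $\tilde\psi^\sharp$ into \eqref{prod}. Use the product formulas for sines and cosines and the identity $\cos2\rho s=1-2\rho\int_0^s\sin2\rho y\,dy$. The result is
$$
\mathrm{const}-\rho\int_0^\pi\Bigl(u_1(y)+\int_y^\pi\mathcal V(x,y)[u_1(x)]\,dx\Bigr)\sin2\rho y\,dy=0,
$$
where $\mathcal V(x,y)$ are uniformly bounded linear maps on matrices. Taking $\rho=0$ shows that the constant is zero. So $u_1$ solves a homogeneous Volterra equation. Hence $u_1=0$ and $f=0$, a contradiction.
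\end{proof}

\section{Orthogonality of theta sums}\label{sec:theta}

In this section, the dimension $d\ge1$ is arbitrary. The letter $X$ denotes compact cubes in $(0,\infty)^d$, which may be enlarged from line to line. We write $u\preceq v$ if $u\le C_\kappa N^\kappa v$ for every $\kappa>0$. For $\Pi\subset\ZZ^d$, put
$$
\Theta_\Pi(x)=\sum_{\ga\in\Pi}e^{(i-\eps)x\cdot\ga^2}.
$$
The terms with $|\ga|>N_1:=N^{1+\kappa}$ contribute less than any negative power of $N$. We omit them whenever we count lattice points.

Let $\Pi_{\xi,r}=\{\ga\in\ZZ^d\colon\xi\cdot\ga=r\}$. Denote by $\mathcal H_M$ the family that consists of the hyperplanes $\Pi_{e_l,0}$ and of the hyperplanes $\Pi_{\xi,r}$ with oblique $\xi\in\Xi$, $|\xi|\le M$, $0\le r\le M$. For $\Pi=\Pi_{\xi,r}\in\mathcal H_M$, put
$$
\mu_\Pi(x)=c_\Pi\Bigl(\frac\pi2\Bigr)^{\frac{d-1}2}\Bigl(x_1\cdots x_d\sum_l\frac{\xi_l^2}{x_l}\Bigr)^{-1/2},
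$$
where $c_\Pi=2^{d-\#\xi+1}$ if $\xi$ is oblique and $r=0$, and $c_\Pi=2^{d-\#\xi}$ otherwise. We measure the averages of a function $G$ along rays by
$$
\av G=\sup_J\int_X\Bigl|\int_JG(s\be)\,ds\Bigr|\,d\be,
$$
where $J$ runs over the subintervals of a fixed compact interval in $(0,\infty)$. Then $\av G\le C\|G\|_{L_1(X)}$. Integration by parts in $s$ shows that $\av{\phi G}\le C_\phi\av G$ for smooth $\phi$.

\begin{prop}\label{prop:orth}
There is $\eta_0=\eta_0(d)>0$ such that, for all $\Pi,\Pi'\in\mathcal H_M$,
$$
\av{N^{1-d}\Theta_\Pi\overline{\Theta_{\Pi'}}-\de_{\Pi\Pi'}\mu_\Pi}\le CM^bN^{-\eta_0},\qquad
\av{N^{-d}|\Theta_{\ZZ^d}|^2-\textstyle\prod_l(2\pi/x_l)^{1/2}}\le CN^{-\eta_0}.
$$
\end{prop}

We need three lemmas. The first of them is also valid for $\eps=0$.

\begin{lem}\label{lem:bessel}
If $|\partial^jc_\ga(x)|\le B_\ga$ near $X$ for $|j|\le d+1$, then
$$
\Bigl\|\sum_\ga c_\ga(x)e^{(i-\eps)x\cdot\ga^2}\Bigr\|^2_{L_2(X)}\le C\sum_\ga B_\ga^2e^{-c\eps|\ga|^2}.
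$$
\end{lem}

\begin{proof}
Insert a smooth cut-off, expand the square, and integrate by parts. This produces the factor $\jb{\ga^2-\ga'^2}^{-d-1}$, to which the Schur test applies.
\end{proof}

For $g\in\ZZ$, put
$$
\mathcal D_g=\{p\in\ZZ^4\colon|p_i|\le N_1,\ p_1^2-p_2^2-p_3^2+p_4^2=g\},\qquad\varphi_g(y)=\sum_{p\in\mathcal D_g}e^{2\pi ip\cdot y},\quad y\in[0,1]^4 .
$$

\begin{lem}\label{lem:count}
Uniformly in $g$, we have $\#\mathcal D_g\preceq N^2$ and, if $g\ne0$, $\|\varphi_g\|^4_{L_4}\preceq N^5$. If $\Pi$ is any lattice hyperplane or the whole lattice, then $\|\Theta_\Pi\|_{L_4(X)}\preceq N^{\dim\Pi/2}$.
\end{lem}

\begin{proof}
The linear substitution $u_{1,4}=p_1\pm p_2$, $u_{2,3}=p_3\pm p_4$ turns the equation into $\det u=u_1u_4-u_2u_3=g$. The first estimate follows from the divisor bound, the case $u_2u_3=-g$ being counted directly.

Let $g\ne0$, and let $v$ be a non-zero integer matrix with entries $O(N_1)$. We count the matrices $u$ with $\det u=\det(u+v)=g$. By symmetry, we may assume $v_1\ne0$. The difference of the two equations determines $u_4$. Eliminating it, we get
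$$
(v_1u_2-u_1v_2)(v_1u_3-u_1v_3)=-v_1^2g-u_1(u_1+v_1)\det v .
$$
The right-hand side vanishes for at most two values of $u_1$, and each of them gives $O(N_1)$ solutions. For the other values, the divisor bound applies. So every non-zero vector has $\preceq N$ representations as a difference of two points of $\mathcal D_g$. Hence $\|\varphi_g\|_{L_4}^4\preceq N(\#\mathcal D_g)^2\preceq N^5$.

Finally, by integration by parts, $\|\Theta_\Pi\|^4_{L_4}$ is at most a constant times the maximum, over $g\in\ZZ^d$, of the number of quadruples of points of $\Pi$ whose $l$-th coordinates form a point of $\mathcal D_{g_l}$ for every $l$. A point of $\Pi$ is determined by $\dim\Pi$ suitable coordinates, so this number is $\preceq N^{2\dim\Pi}$.
\end{proof}

\begin{lem}\label{lem:mellin}
For $q\in\ZZ$, put $\Gamma_q(x)=\sum_{p\ne\pm q}e^{ix(p^2-q^2)-\eps x(p^2+q^2)}$. Then, for any function $B$ of $x'=(x_2,\dots,x_d)$,
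$$
\av{\Gamma_q(x_1)B(x')}\le C\jb q^{-1/30}\|B\|_{L_2(X)}.
$$
\end{lem}

\begin{proof}
For fixed $\be_2,\dots,\be_d$, the integral over $J$ is a multiplicative convolution in $\be_1$. By Plancherel's theorem for the Mellin transform, it suffices to prove that
\begin{equation}\label{mel}
\Bigl|\int\phi(x)\Gamma_q(x)x^{i\om}dx\Bigr|\le C\jb q^{-\eta},\qquad\eta=\tfrac1{30},
\end{equation}
uniformly in $\om\in\mathbb R$, where $\phi\in C_0^\infty(0,\infty)$ is fixed. Put $h=p^2-q^2$ and $\Lambda=\jb q+|\om|^{1/2}$. A term with $|h|\notin[c|\om|,C|\om|]$ has no stationary point and is $O(h^{-2})$. The sum of such terms is $O(\jb q^{-2})$.

The number of the remaining terms is $O(|\om|/\Lambda)$, and $p^2+q^2\asymp\Lambda^2$ for them. The substitution $x=|\om/h|\,y$ brings each of them to the form
$$
|\om/h|^{i\om}\,G_\pm\bigl(|\om/h|,\eps(p^2+q^2)\bigr),\qquad G_\pm(s,s')=\int s\phi(sy)e^{-ss'y}y^{i\om}e^{\pm i|\om|y}dy .
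$$
By the second derivative test for integrals, $G_\pm$ and its first derivatives are $O(|\om|^{-1/2}e^{-cs'})$. This proves \eqref{mel} if $|\om|\le\Lambda^{2-2\eta}$.

Let $|\om|>\Lambda^{2-2\eta}$. The terms with $|p|\le\Lambda^{1-2\eta}$ contribute $O(\Lambda^{-\eta})$. The other $p$ fill at most four intervals of length $O(\Lambda)$. On each of them, both arguments of $G_\pm$ are monotone, so the amplitude has variation $O(\Lambda^{-1+\eta})$. The third derivative of the phase $\om\ln|p^2-q^2|$ equals $4\om p(p^2+3q^2)h^{-3}$, and its modulus lies between $c\Lambda^{-1-2\eta}$ and $C\Lambda^{-1+4\eta}$.

We apply van der Corput's estimate \cite[Theorem~5.11]{Tit}: if $\la\le|\psi'''|\le H\la$ on an interval of length $\ell\ge1$, then $|\sum e^{2\pi i\psi(p)}|\le C(H^{1/2}\ell\la^{1/6}+\ell^{1/2}\la^{-1/6})$. It bounds all partial sums of $|h|^{-i\om}$ by $C\Lambda^{5/6+3\eta}$. Summation by parts gives $C\Lambda^{-1/6+4\eta}=C\Lambda^{-\eta}$.
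\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orth}]
Let $\Pi=\Pi_{\xi,r}$ and $\Pi'=\Pi_{\xi',r'}$. Call $G$ \emph{negligible} if $\av G\le CM^bN^{d-1-\eta}$ with some $\eta=\eta(d)>0$.

\step1{Different supports} Suppose, for example, that $\xi_1=0$ and $\xi_1'\ne0$. Then $\Pi=\ZZ\times\Pi_1$. Denote by $\Pi_q'\subset\ZZ^{d-1}$ the section of $\Pi'$ by $\ga_1=q$. We have
$$
\Theta_\Pi\overline{\Theta_{\Pi'}}=\sum_q\Gamma_q(x_1)\Theta_{\Pi_1}(x')\overline{\Theta_{\Pi_q'}(x')}+\Theta_{\Pi_1}(x')\sum_q(2-\de_{q0})e^{-2\eps x_1q^2}\,\overline{\Theta_{\Pi'_q}(x')} .
$$
If $\xi'\ne e_1$, then the non-empty sections are hyperplanes. By Lemmas~\ref{lem:count} and~\ref{lem:mellin}, the first sum contributes $\preceq N^{d-2}\sum_{|q|\le N_1}\jb q^{-1/30}$. If $\xi'=e_1$, then only $q=0$ occurs, and the contribution is $\preceq N^{d-3/2}$. The sections are disjoint, so Lemma~\ref{lem:bessel} bounds the $L_1$-norm of the last term by $CN^{(d-2)/2}N^{(d-1)/2}$. Thus $\Theta_\Pi\overline{\Theta_{\Pi'}}$ is negligible.

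\step2{Common zero coordinates} If $\xi_1=\xi_1'=0$, then $\Theta_\Pi\overline{\Theta_{\Pi'}}=|\Theta_\ZZ(x_1)|^2\Theta_{\Pi_1}\overline{\Theta_{\Pi_1'}}$, and
$$
|\Theta_\ZZ(x_1)|^2=N(2\pi/x_1)^{1/2}+O(1)+\sum_q\Gamma_q(x_1).
$$
By the same lemmas, the last two terms give negligible contributions. Since $\mu_\Pi=(2\pi/x_1)^{1/2}\mu_{\Pi_1}$, the assertion reduces to dimension $d-1$. The same induction proves the assertion about $\Theta_{\ZZ^d}$.

It remains to consider $\#\xi=\#\xi'=d$. The case $d=1$ is trivial, so let $d\ge2$.

\step3{The diagonal} Consider the pairs $(\ga,\ga')\in\Pi\times\Pi'$ with $\ga^2=\ga'^2$, so that $\ga'$ is obtained from $\ga$ by a change of signs. The points with a zero coordinate, as well as the changes of signs that do not map $\Pi$ onto $\Pi'$, contribute $O(N^{d-2})$. The other changes of signs exist only for $\Pi=\Pi'$. They are the identity and, if $r=0$, the map $\ga\mapsto-\ga$. The set $\Pi$ is a coset of a lattice with covolume $|\xi|$ and with a cell of diameter $O(M^b)$. Comparing the sum with the Gaussian integral, we find that the diagonal equals $N^{d-1}\de_{\Pi\Pi'}\mu_\Pi+O(M^bN^{d-2})$.

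We have to show that the off-diagonal part is negligible. It has the form
$$
G(x)=\sum_{h\ne0}c_h(x)e^{ih\cdot x},\qquad c_h(x)=\sum_{\ga^2-\ga'^2=h}e^{-\eps x\cdot(\ga^2+\ga'^2)}.
$$
Let $B_h$ be the number of terms in $c_h$. Every derivative of $c_h$ is $O(B_h)$, and
\begin{equation}\label{osc}
\Bigl|\int_Jc_h(s\be)e^{is\be\cdot h}ds\Bigr|\le CB_h\min\{|J|,|\be\cdot h|^{-1}\}.
\end{equation}

\step4{The case $d=2$} By \eqref{osc}, $\av G\preceq\sum_{h\ne0}B_h/|h|$. Each coordinate determines a point of $\Pi$ and a point of $\Pi'$. So this sum is at most $2\sum|p^2-q^2|^{-1}\preceq1$, where $|p|,|q|\le N_1$ and $p\ne\pm q$.

\step5{The case $d\ge3$} For $H\ge1$ and $g\in\ZZ^d\setminus\{0\}$, we claim that
\begin{equation}\label{three}
\sum_hB_h^2\preceq N^{2d-2},\qquad\sum_{0<|h|\le N_1^2/\sqrt H}B_h^2\preceq\frac{N^{2d-2}}{\sqrt H},\qquad\sum_hB_hB_{h+g}\preceq N^{2d-2-1/4}.
\end{equation}
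Any $d-1$ coordinates determine a point of $\Pi$ or $\Pi'$, so the first estimate follows from Lemma~\ref{lem:count}. For the second one, include among these coordinates one with $h_l\ne0$. By the divisor bound, it admits $\preceq N^2/\sqrt H$ quadruples instead of $N^2$.

The third sum counts the tuples $p^{(l)}\in\mathcal D_{g_l}$, $l=1,\dots,d$, such that $\sum_lL_lp^{(l)}=(r,r',r,r')$, where $L_l=\mathrm{diag}(\xi_l,\xi_l',\xi_l,\xi_l')$. The maps $y\mapsto L_ly$ preserve the measure on the torus. If, say, $g_1\ne0$, then H\"older's inequality bounds the count by
$$
\int\prod_l|\varphi_{g_l}(L_ly)|\,dy\le\|\varphi_{g_1}\|_{L_4}\|\varphi_{g_2}\|_{L_4}\|\varphi_{g_3}\|_{L_2}\prod_{l>3}\#\mathcal D_{g_l}\preceq N^{5/4}N^{3/2}N\cdot N^{2(d-3)}.
$$
This proves \eqref{three}.

Split $J$ into $O(1/\ell)$ intervals $J'$ of length at most $\ell=H/N_1^2$. With a smooth cut-off $\phi\ge0$, expand $\int\phi(\be)|\int_{J'}G(s\be)\,ds|^2d\be$ as a sum over pairs $h,h'$. By \eqref{osc}, a term with $h=h'$ is at most $CB_h^2\ell^2\min\{1,(\ell|h|)^{-1}\}$. For $h-h'=g\ne0$ and $s,s'\in J'$, we have $|sh-s'h'|\ge c|g|-CH$. Integrating by parts in $\be$, we bound such a term by $CB_hB_{h'}\ell^2\min\{1,(H/|g|)^{d+1}\}$. Now \eqref{three} yields
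$$
\av G^2\preceq N^{2d-2}\bigl(H^{-1/2}+H^dN^{-1/4}\bigr).
$$
Taking $H=N^{1/(8d)}$ completes the proof.
\end{proof}

\section{Expansion of the spectral data}\label{sec:exp}

Extend $Q$ evenly in each variable and then periodically. The eigenfunctions on the resulting torus can be chosen even or odd in each variable. Those that are even in all variables are the extensions of the $Y_u$, and the others vanish at the origin. Therefore, $\Phi(\tau)$ is the sum of all the entries of $e^{-\tau H}$, where $(Hg)_p=\al\cdot p^2g_p+\sum_{p'}Q_{p-p'}g_{p'}$, $p\in\ZZ^d$. The Dyson series gives
\begin{equation}\label{dyson}
\Phi(\tau)=\sum_{k\ge0}(-\tau)^k\sum_{\bn\in(\ZZ^d)^k}Q_{n_k}\cdots Q_{n_1}W_{\bn}(\tau\al),\qquad
W_\bn(z)=\int_{\mathcal S_k}\sum_{p\in\ZZ^d}e^{-z\cdot\om(p)}ds .
\end{equation}
Here $\bn=(n_1,\dots,n_k)$ is a \emph{path} with steps $n_j\in\ZZ^d$, $\mathcal S_k=\{0<s_1<\dots<s_k<1\}$, and
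$$
n(t)=\sum_{j\colon s_j<t}n_j,\qquad y=\int_0^1n(t)\,dt,\qquad\om(p)=\int_0^1(p+n(t))^2dt=(p+y)^2+V .
$$
Squares are taken coordinatewise. The vector $V$ has non-negative coordinates and does not depend on $p$. The series converges absolutely. For bounded $\tau$ and $Q,\tilde Q\in\cP_R$, it gives
\begin{equation}\label{triv}
\|\Phi(\tau)\|\le C(\mathrm{Re}\,\tau)^{-d/2},\qquad\|(\Phi-\tilde\Phi)(\tau)\|\le C(\mathrm{Re}\,\tau)^{-d/2}\sum_n\|Q_n-\tilde Q_n\| .
\end{equation}

The next estimate is uniform in the size of the steps. It is what allows us to avoid compatibility conditions on $Q$ at the boundary.

\begin{lem}\label{lem:apriori}
If a path $\bn$ has a non-zero step, then $\|W_\bn((i+\eps)\,\cdot)\|_{L_2(X)}\preceq N^{(d-1)/2}/(k-1)!$, uniformly in $k$ and $\bn$.
\end{lem}

\begin{proof}
Suppose, for example, that the first coordinate $\nu$ of $n_j$ is non-zero. By Minkowski's inequality, we may fix all $s_i$ with $i\ne j$. It then suffices to bound the norm of the integral over $s=s_j$ by $\preceq N^{(d-1)/2}$. The integrand is the product over $l$ of the functions $\vartheta_l(x_l,s)=\sum_{p\in\ZZ}e^{-(i+\eps)x_l\om_l(p)}$.

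Let $\mathfrak m_{l,s}$ be the measure with masses $e^{-c\eps\om_l(p)}$ at the points $\om_l(p)$. For a measure $\mathfrak m$, put $\mathcal E(\mathfrak m)=\sum_{E\in\ZZ}\mathfrak m([E,E+1))^2$. Integration by parts with a cut-off $\phi$ gives
$$
\Bigl|\int\phi(x)\vartheta_l(x,s)\overline{\vartheta_l(x,s')}\,dx\Bigr|\le C\iint\frac{d\mathfrak m_{l,s}(\om)\,d\mathfrak m_{l,s'}(\om')}{\jb{\om-\om'}^2}\le C\sqrt{\mathcal E(\mathfrak m_{l,s})\mathcal E(\mathfrak m_{l,s'})} .
$$
A unit interval contains $O(1)$ points $\om_l(p)$, so the last expression is $O(N)$. Use this bound for $l\ge2$, and integrate the middle expression over $s,s'$ for $l=1$. It remains to prove that $\mathcal E(\int\mathfrak m_{1,s}ds)\preceq1$.

We now consider only first coordinates. Let $n_*$ be the half-sum of the values of $n(t)$ just before and just after $s$. Put $q=p+n_*$ and $\upsilon=y-n_*$. Then
$$
\om_1(p)=q^2+2q\upsilon+c_*\ge(q+\upsilon)^2,\qquad c_*=\int_0^1(n(t)-n_*)^2dt .
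$$
The number $c_*$ does not depend on $s$, while $d\upsilon/ds=-\nu$. So $\upsilon$ runs over an interval of length at most $|\nu|$, with the measure $d\upsilon/|\nu|$. The functional $\sqrt{\mathcal E}$ is monotone and convex. Hence it suffices to treat $\upsilon\in[\upsilon_0,\upsilon_0+1]$ with the measure $d\upsilon$, and $|q+\upsilon_0|\le N_1$.

For each $q$, the image of $d\upsilon$ is a probability measure that gives mass $O(\jb q^{-1})$ to unit intervals. It is supported within $2|q|$ of $(q+\upsilon_0)^2+c_*-\upsilon_0^2$. The number of $q'$ with $|q'|\le|q|$ for which the two supports meet a common unit interval is therefore $O(1+\jb q/\jb{q+\upsilon_0})$. Consequently,
$$
\mathcal E\le C\sum_{|q+\upsilon_0|\le N_1}\Bigl(\frac1{\jb q}+\frac1{\jb{q+\upsilon_0}}\Bigr)\preceq1 .\qedhere
$$
\end{proof}

Let $\tau=(i+\eps)t$. The Poisson summation formula gives
\begin{equation}\label{poisson}
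W_\bn(\tau\al)=\Upsilon(\tau)\sum_{\ga\in\ZZ^d}c_\bn(\ga)e^{(i-\eps)x\cdot\ga^2},\qquad c_\bn(\ga)=\int_{\mathcal S_k}e^{2\pi i\ga\cdot y-\tau\al\cdot V}ds,
\end{equation}
where
\begin{equation}\label{xs}
\Upsilon(\tau)=\prod_l\Bigl(\frac\pi{\tau\al_l}\Bigr)^{1/2},\qquad x=\frac\be{(1+\eps^2)t},\qquad\tau\al_l=\frac{\pi^2}{(\eps-i)x_l}.
\end{equation}
If all the steps satisfy $|n_j|\le K$, then $V$ and its $s$-derivatives are $O((kK)^2)$. One integration by parts in $s_j$ yields
\begin{equation}\label{ibp}
|\partial_x^{\,\iota}c_\bn(\ga)|\le\frac{C(kK)^b}{(k-1)!\,\jb{n_j\cdot\ga}},\qquad|\iota|\le d+1,\quad j=1,\dots,k .
\end{equation}

Choose the parameters
\begin{equation}\label{KM}
M=N^{\kappa_1},\qquad K=M^{\kappa_2},
\end{equation}
with small positive $\kappa_1,\kappa_2$ depending only on $d$. We require that $K^bM^{-1/2}\le K^{-1}$ and $M^bN^{-\eta_0}\le N^{-\eta_0/2}$ for all of the finitely many exponents $b$ that occur in the proofs.

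Define the \emph{principal part} $W_\bn^\flat$ as follows. If all the steps are zero, then $W^\flat_\bn=W_\bn$. If the steps are multiples of a primitive vector $\xi$, are not all zero, and satisfy $|n_j|\le K$, then $W_\bn^\flat$ is the sum \eqref{poisson} restricted to $|\xi\cdot\ga|\le M$. In all other cases, $W_\bn^\flat=0$. Let $\Phi^\flat$ be the series \eqref{dyson} with $W_\bn^\flat$ in place of $W_\bn$.

\begin{lem}\label{lem:flat}
For almost every $a$ and for all $m,\de,R$, there is $\eta=\eta(d,\de)>0$ such that
$$
\sup_{Q\in\cP_R}\bigl\|(\Phi-\Phi^\flat)((i+\eps)t)\bigr\|_{L_2(\cI)}\le CN^{(d-1)/2-\eta}.
$$
\end{lem}

\begin{proof}
For $k\ge1$, we claim that
\begin{equation}\label{Wflat}
\|(W_\bn-W^\flat_\bn)((i+\eps)\,\cdot)\|_{L_2(X)}\preceq\frac{k^b}{(k-1)!}N^{(d-1)/2}K^{-\de/2}\prod_jw(n_j)^{\de/2}.
\end{equation}
If some step exceeds $K$, this follows from Lemma~\ref{lem:apriori}, since $w(n)\ge|n|$. Otherwise, we apply Lemma~\ref{lem:bessel} and \eqref{ibp}. If two steps $n_i,n_j$ are linearly independent, then
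$$
\sum_\ga\frac{e^{-c\eps|\ga|^2}}{\jb{n_i\cdot\ga}\jb{n_j\cdot\ga}}\preceq N^{d-2},
$$
because $(n_i\cdot\ga,n_j\cdot\ga)$ determines two suitable coordinates of $\ga$ when the others are fixed. If the steps are multiples of $\xi$, then
$$
\sum_{|\xi\cdot\ga|>M}\frac{e^{-c\eps|\ga|^2}}{\jb{\xi\cdot\ga}^2}\le\frac{CN^{d-1}}M .
$$
In both cases, \eqref{Wflat} follows from the choice of $K$ and $M$.

By the Cauchy--Schwarz inequality, the supremum in the lemma is at most a constant times
$$
\mathcal M_\eps(\al)=\sum_{k\ge1}(CR)^k\Bigl(\sum_\bn\prod_jw(n_j)^{-1-2\de}\bigl\|(W_\bn-W_\bn^\flat)((i+\eps)t\al)\bigr\|^2_{L_2(\cI)}\Bigr)^{1/2},
$$
which depends neither on $Q$ nor on $m$. Since $\sum_nw(n)^{-1-\de}<\infty$, estimate \eqref{Wflat} gives $\|\mathcal M_\eps\|_{L_2(X)}\preceq N^{(d-1)/2}K^{-\de/2}$. Hence, for small $\eta>0$, the series $\sum_\eps N^{\eta-(d-1)/2}\mathcal M_\eps(\al)$ over $\eps=2^{-j}$ converges for almost all $\al\in X$. It suffices to consider countably many cubes $X$ and pairs $(\de,R)$, so the exceptional set can be chosen independent of them.
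\end{proof}

\section{Uniform stability for the inverse problem}\label{sec:proof}

Let us define the set $\mathcal A$. Let $G$ be one of the functions inside the brackets $\av\cdot$ in Proposition~\ref{prop:orth}, with $M$ given by \eqref{KM}. Let $[s_1,s_2]$ be the image of $\cI$ under the map $t\mapsto s=((1+\eps^2)t)^{-1}$, and put $G^*(s)=\int_{s_1}^sG(s'\be)\,ds'$. There are $O(M^b)$ such functions. By Proposition~\ref{prop:orth}, the quantity
$$
M^b\sum_G\Bigl(|G^*(s_2)|+\int_{s_1}^{s_2}|G^*(s)|\,ds\Bigr)
$$
has norm $O(N^{-\eta_0/2})$ in $L_1(X,d\be)$. As in Lemma~\ref{lem:flat}, it is therefore $O(N^{-\eta_0/4})$ for almost every $\be$. Integrating by parts, we conclude that, for almost every box,
\begin{equation}\label{ae}
\Bigl|\int_{\cI}\phi(t)\,G\Bigl(\frac\be{(1+\eps^2)t}\Bigr)dt\Bigr|\le CM^{-b}N^{-\eta_0/4}\|\phi\|_{C^1(\cI)}
\end{equation}
for all $\eps$, all $G$, and all $\phi\in C^1(\cI)$. Here $b$ is fixed large enough to absorb the powers of $M$ that appear below. We denote by $\mathcal A$ the set of $a$ for which both \eqref{ae} and Lemma~\ref{lem:flat} hold.

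\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{\textsc{Step 1:} Grouping the paths}. Let $Q_0=\tilde Q_0$. Denote by $Q^K\in\cP_R$ the potential obtained from $Q$ by deleting the coefficients with $|n|>K$. For $\xi\in\Xi$ and $r\in\ZZ$, put
$$
C_{\xi,r}(\tau)=\sum_{k\ge1}(-\tau)^k\sum_{(\nu_1,\dots,\nu_k)\ne0}Q^K_{\nu_k\xi}\cdots Q^K_{\nu_1\xi}\int_{\mathcal S_k}e^{2\pi iry-\tau A_\xi V}ds,\qquad\hat C_{\xi,r}=C_{\xi,r}-\tilde C_{\xi,r},
$$
where $y$ and $V$ correspond to the one-dimensional path $(\nu_1,\dots,\nu_k)$. We have $C_{\xi,-r}=C_{\xi,r}$, and $C_{\xi,r}=0$ for $|\xi|>K$. As in \eqref{ibp},
\begin{equation}\label{Cest}
\|\partial_\tau^jC_{\xi,r}(\tau)\|\le CK^b\jb r^{-1},\qquad j\le2,\quad\mathrm{Re}\,\tau\ge0,\quad|\tau|\le C .
\end{equation}

The paths with zero steps only cancel in $\Phi^\flat-\tilde\Phi^\flat$. Neither the coefficients of $Q$ nor the theta sums are affected by changes of signs of the coordinates. Each $\xi\in\Xi$ thus represents $2^{\#\xi-1}$ lines with equal contributions, and
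\begin{equation}\label{group}
\Phi^\flat-\tilde\Phi^\flat=\Upsilon(\tau)\sum_{\Pi\in\mathcal H_M}B_\Pi(\tau)\Theta_\Pi(x),
\end{equation}
where $x$ is given by \eqref{xs} and
$$
B_{\Pi_{\xi,r}}=2^{\#\xi-1}(2-\de_{r0})\hat C_{\xi,r}\ \ \text{for oblique }\xi,\qquad B_{\Pi_{e_l,0}}=\sum_{|r|\le M}e^{-\be_lr^2/\tau}\hat C_{e_l,r}.
$$

\step2{The Plancherel formula} The functions $B_\Pi$ and their $\tau$-derivatives are $O(M^b)$ for $\tau=(i+\eps')t$, $0\le\eps'\le\eps$, $t\in\cI$. Square \eqref{group}, apply \eqref{ae} to every pair $\Pi,\Pi'$, and replace $\tau$ by $it$ in the main terms:
\begin{equation}\label{DM}
N^{1-d}\|\Phi^\flat-\tilde\Phi^\flat\|^2_{L_2(\cI)}=D_M^2+O(N^{-\eta_0/4}),\qquad D_M^2:=\sum_{\Pi\in\mathcal H_M}\int_{\cI}|\Upsilon(it)|^2\mu_\Pi\Bigl(\frac\be t\Bigr)|B_\Pi(it)|^2dt .
\end{equation}
A direct computation gives
\begin{equation}\label{weight}
|\Upsilon(it)|^2\mu_\Pi\Bigl(\frac\be t\Bigr)=\frac{c_\Pi}{2^{d-1}}\,\frac{|\Omega|}\pi\Bigl(\frac2{\pi t}\Bigr)^{\frac{d-1}2}A_\xi^{1/2}\,\frac\pi{tA_\xi}.
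\end{equation}

On the other hand, apply the Dyson and Poisson formulas to the operators \eqref{Hth} built from $Q^K$ and $\tilde Q^K$:
\begin{equation}\label{1dpoisson}
(U_\xi-\tilde U_\xi)(\tau,\theta)=\Bigl(\frac\pi{\tau A_\xi}\Bigr)^{1/2}\sum_{r\in\ZZ}e^{-\pi^2r^2/(\tau A_\xi)}e^{2\pi ir\theta}\hat C_{\xi,r}(\tau).
\end{equation}
By \eqref{Cest}, the terms with $|r|>M$ have total norm $O(K^bM^{-1/2})$ on the segments $\tau=(i+\eps')t$, $t\in\cI$, uniformly in $0\le\eps'\le1$. This holds in $L_2(\cI\times(0,1))$ by Parseval's identity, and in $L_2(\cI)$ for $\xi=e_l$, $\theta=0$ by Lemma~\ref{lem:bessel}. In particular, \eqref{1dpoisson} remains true at $\tau=it$. For oblique $\xi$, the weights in \eqref{DM} combine as
$$
\sum_{0\le r\le M}\frac{c_{\Pi_{\xi,r}}}{2^{d-1}}|B_{\Pi_{\xi,r}}|^2=2^{\#\xi}\sum_{|r|\le M}|\hat C_{\xi,r}|^2 .
$$
Comparing \eqref{DM}--\eqref{1dpoisson} with \eqref{defD}, we obtain
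$$
|D_M-D(Q^K,\tilde Q^K)|\le CK^bM^{-1/2}\le CK^{-1}.
$$
By the triangle inequality and Proposition~\ref{prop:D},
$$
|D(Q^K,\tilde Q^K)-D(Q,\tilde Q)|\le C\bigl(\|Q-Q^K\|_*+\|\tilde Q-\tilde Q^K\|_*\bigr)\le CK^{-1/2}.
$$
These estimates, \eqref{DM} and Lemma~\ref{lem:flat} give $|Z_\eps(Q,\tilde Q)-D(Q,\tilde Q)|\le C\eps^\eta$. Now \eqref{uni} follows from Proposition~\ref{prop:D}, and (i) is proved.

\step3{The mean value} Regard $Q_0$ and $\tilde Q_0$ as constant potentials. By (i), $Z_\eps(Q,Q_0)\le C$ and $Z_\eps(\tilde Q,\tilde Q_0)\le C$. Hence $Z_\eps(Q_0,\tilde Q_0)\le Z_\eps(Q,\tilde Q)+C$. For the constant potentials,
$$
\Phi-\tilde\Phi=\Upsilon\,\Theta_{\ZZ^d}\Psi,\qquad\Psi(t)=e^{-\tau Q_0}-e^{-\tau\tilde Q_0},\qquad\tau=(i+\eps)t .
$$
We have $\Psi'+(i+\eps)\tilde Q_0\Psi=(i+\eps)(\tilde Q_0-Q_0)e^{-\tau Q_0}$. Multiply this on the right by $\chi(t)e^{\tau Q_0}$, where $\chi\in C_0^\infty(\cI)$ and $\int\chi=1$, and integrate by parts. This gives the second of the inequalities
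$$
c\|\Psi\|_{C^1(\cI)}\le\|Q_0-\tilde Q_0\|\le C\|\Psi\|_{L_2(\cI)},
$$
and the first one is obvious. So \eqref{ae}, applied to the function $G$ related to $\Theta_{\ZZ^d}$, yields
$$
Z_\eps(Q_0,\tilde Q_0)^2\ge N(c-CN^{-\eta_0/4})\|Q_0-\tilde Q_0\|^2 .
$$
This proves (ii) for small $\eps$. For the remaining finitely many $\eps$, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Put $\mu=\zeta+p^{-1}$. We may assume that $\mu$ is small. By the min-max principle, $cu^{2/d}-C\le\la_u\le Cu^{2/d}$. The first estimate in \eqref{triv}, taken at $\tau=\jb{\la_u}^{-1}$, gives $\|v_u\|^2\le Cu$. The same holds for $\tilde Q$. Use the hypothesis for $u\le p$ and the inequality $1\le u/p$ for $u>p$. We get
$$
Z_\eps(Q,\tilde Q)\le C\mu\sum_{u\ge1}u^2e^{-c\eps u^{2/d}}\le C\mu\eps^{-3d/2}.
$$
Theorem~\ref{thm:main}(ii), with $\eps\asymp\mu^{2/(3d)}$, gives $\|Q_0-\tilde Q_0\|\le C\mu^{1/(6d)}$.

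The potential $Q'=\tilde Q+Q_0-\tilde Q_0$ belongs to $\cP_{2R}$ and has the same mean value as $Q$. By \eqref{triv} and Theorem~\ref{thm:main}(i), for every $\eps$,
$$
\|Q-Q'\|_*\le C\bigl(Z_\eps(Q,Q')+\eps^\eta\bigr)\le C\bigl(\mu^{1/(6d)}\eps^{-3d/2}+\eps^\eta\bigr).
$$
A suitable choice of $\eps$ makes the right-hand side a positive power of $\mu$. Finally, for every $\Lambda\ge1$, splitting the cosine series at $|n|=\Lambda$ gives
$$
\max_x\|Q(x)-Q'(x)\|\le\sum_n\|Q_n-Q_n'\|\le C\Lambda^{1+d/2}\|Q-Q'\|_*+C\Lambda^{-\de/2}.
$$
Taking $\Lambda$ to be a small negative power of $\mu$ completes the proof.
\end{proof}

\end{document}
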